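# A short proof of the translation theorem for Arthur packets of real classical groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mœglin and Renard showed that an Arthur packet of good parity for a real symplectic or special orthogonal group is the translate of a very regular packet. We give a proof that uses no cohomological induction, no sheaf theory, and no description of the members of any packet. It consists of a norm inequality for a degenerate principal series of GL(N) and two elementary arguments with K-types.

## 1. The theorem

Let $G$ be $\mathrm{Sp}(2n,\mathbb R)$ or $\mathrm{SO}(p,q)$, not necessarily quasi-split. Let $n$ be its absolute rank and $N$ the dimension of the standard representation of $\widehat G$. In that representation, an Arthur parameter of good parity has the form

$$\psi=\bigoplus_{i=1}^{v}\rho(t_i)\boxtimes R[a_i]\ \oplus\bigoplus_{i=v+1}^{r}\mathrm{sgn}^{e_i}\boxtimes R[a_i],\qquad t_1\ge\dots\ge t_v>0. \tag{1}$$

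Here $t_i\in\frac12\mathbb Z$, $e_i\in\{0,1\}$, $\rho(t)=\mathrm{Ind}_{\mathbb C^\times}^{W_{\mathbb R}}(z/\bar z)^t$, and $R[a]$ is the irreducible $a$-dimensional representation of $\mathrm{SL}_2(\mathbb C)$. Good parity means that every summand has the same type, orthogonal or symplectic, as $\widehat G$.

Let $A(\psi)$ be the component group of the centralizer of $\psi$. The Arthur packet is a virtual representation

$$\pi^A(\psi)=\sum_\varepsilon\pi^A(\psi,\varepsilon)\boxtimes\varepsilon$$

of $G\times A(\psi)$, defined in §2. For even orthogonal groups, representations conjugate under $\mathrm O(p,q)$ are identified, as in [Ar] and [MR1].

Fix integers $T_1\ge\dots\ge T_v\ge0$. Let $\psi_+$ be obtained from $\psi$ by replacing each $t_i$ by $t_i+T_i$. Put

$$\lambda=(T_1^{a_1},\dots,T_v^{a_v},0,\dots,0)\in\mathbb Z^n,$$

where exponents denote repetition.

Let $W_n$ be the group of signed permutations. A $W_n$-invariant Laurent polynomial $f=\sum f_\gamma z^\gamma$ on the maximal torus $(\mathbb C^\times)^n$ is a virtual finite-dimensional character of $G$. Call $f$ **$\lambda$-extremal** if $f_\lambda=1$ and all its exponents lie in the convex hull of $W_n\lambda$. There are two main examples:

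* the orbit sum $\sum_{\gamma\in W_n\lambda}z^\gamma$;
* the character of the irreducible representation $F$ of lowest weight $-\lambda$. If $G$ is even orthogonal and $\lambda_n\neq0$, we include its outer conjugate in $F$ (see §6.1).

Let $\mathrm{pr}$ be the projection on the infinitesimal character of $\psi$.

**Theorem.** *For every $\lambda$-extremal $f$,*

$$\mathrm{pr}\big(f\cdot\pi^A(\psi_+)\big)=\pi^A(\psi)$$

*as virtual representations of $G\times A(\psi_+)$. The right side is pulled back by the natural surjection $A(\psi_+)\to A(\psi)$.*

*In particular, the exact functor $X\mapsto\mathrm{pr}(X\otimes F)$ takes the class $\pi^A(\psi_+,\varepsilon)$ to $\pi^A(\psi,\varepsilon)$ if $\varepsilon$ factors through $A(\psi)$, and to $0$ otherwise.*

### Previous proofs

For $T_1\gg\dots\gg T_v\gg0$ and the two examples of $f$, this is the main result of Mœglin and Renard [MR1, §§4.1, 4.2, 4.5]. They treat the orbit sum by cohomological induction on $\mathrm{GL}(N)$. To pass to $F$, they use three further results:

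1. the explicit construction of the very regular packets in [MR2], which builds on [AMR];
2. the weak unipotence of the members of unipotent packets;
3. translation of cohomologically induced modules in the weakly fair range.

Adams, Ionov, Mason-Brown and Vogan [AIMV] relate microlocal packets to good-range packets by coherent continuation, for all real reductive groups; see also Yang [Y]. That work is far more general. It uses Vogan duality, convolution of sheaves and a substantial Lie-theoretic calculation. Applying it to Arthur's packets also requires the comparison theorems of [AAM] and [AM].

### What is new

The contribution is the proof, which uses neither items 1–3 nor the microlocal theory.

* One vanishing statement on $\mathrm{GL}(N)$ removes all the non-extremal terms of $f$. The orbit sum and the translation functor are therefore treated together.
* That statement needs only ordinary parabolic induction, because a Speh representation embeds in a representation induced from a character.
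* Translation could a priori change the Whittaker normalization of the twisted character by a sign, a point not discussed in [MR1, §4.1]. We show that the sign is unchanged when Arthur's $\mathrm{SL}_2$ is forgotten. For tempered parameters it is $+1$ by positivity.

No largeness assumption on the $T_i$ is needed.

Two ideas are borrowed. Multiplying the endoscopic identities by finite-dimensional characters comes from [MR1]. The norm computation (5) is Vogan's argument for the weakly fair range [KV, Lemma 8.32]. Both are proved here.

The proof occupies §§3–5. Section 6 recovers the auxiliary results of [MR1] and is not used in the proof.

## 2. Definitions and standard facts

Modules are Harish-Chandra modules of finite length, and induction is normalized. For $G$, its endoscopic groups and the Levi subgroups of $\mathrm{GL}_N$, we record an infinitesimal character by its multiset of $N$ eigenvalues in the standard representation. On each of these groups, $\mathrm{pr}$ keeps the generalized infinitesimal characters whose multiset is that of $\psi$. It is exact and commutes with parabolic induction.

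**(A) Representations of $\mathrm{GL}_N(\mathbb R)$.** Let $U(t,a)$ be the Speh representation of $\mathrm{GL}_{2a}(\mathbb R)$ attached to $\rho(t)\boxtimes R[a]$. It is isomorphic to its twist by $\mathrm{sgn}\circ\det$, since $\rho(t)\otimes\mathrm{sgn}\cong\rho(t)$. Put

$$M=\prod_{i\le v}\mathrm{GL}_{2a_i}(\mathbb R)\times\prod_{i>v}\mathrm{GL}_{a_i}(\mathbb R),\qquad U=\boxtimes_{i\le v}\,U(t_i,a_i)\ \boxtimes\ \boxtimes_{i>v}\,(\mathrm{sgn}\circ\det)^{e_i}.$$

Then $\pi(\psi)=\mathrm{Ind}_M^{\mathrm{GL}_N}U$ is irreducible, and is the Langlands quotient attached to $\psi$ ([V], [Ar, §2.2]). This needs no parity condition.

**(B) Speh representations.** The module $U(t,a)$ is a submodule of the degenerate principal series

$$I(t,a)=\mathrm{Ind}_{\mathrm{GL}_a\times\mathrm{GL}_a}^{\mathrm{GL}_{2a}}\big((\mathrm{sgn}\circ\det)^{2t+1}|\det|^{t}\boxtimes|\det|^{-t}\big).$$

It is the sum of those $\mathrm{SO}(2a)$-isotypic components whose highest weight $(k_1,\dots,k_a)$ has all $|k_j|\ge 2t+1$. The highest weight $(2t+1,\dots,2t+1)$ occurs. See [SS] for the embedding and [HL, §3.4] for the $K$-types; see also [GSS].

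**(C) The twisted extension** [Ar, §2.2]. Let $\theta(g)=J\,{}^tg^{-1}J^{-1}$, where $J$ is antidiagonal with alternating entries $\pm1$. This involution preserves the standard pinning and $K=\mathrm O(N)$.

The standard module of $\pi(\psi)$ is $\mathrm{Ind}_Q(\tau\otimes\eta)$, with $\tau$ irreducible tempered and $\eta$ a positive character. All of $Q,\tau,\eta$ are $\theta$-stable. Let $\theta$ act on $\tau$ so as to fix its Whittaker functional. Inducing this action and passing to the quotient defines the extension $\tilde\pi(\psi)$ to $\mathrm{GL}_N(\mathbb R)\rtimes\langle\theta\rangle$.

**(D) Transfer** [MW, I.2.8 and IV.3.3]. The components of a stable virtual character under the decomposition by infinitesimal character are stable. Endoscopic transfer $\mathrm{Tran}$, ordinary or twisted, takes stable virtual characters to virtual (twisted) characters and respects infinitesimal characters. Hence it commutes with $\mathrm{pr}$.

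**(E) Stable characters** [Ar, Corollary 2.1.2 and Theorem 2.2.1]. Let $H\neq\mathrm{SO}(1,1)$ be a quasi-split symplectic or special orthogonal group. Consider its stable virtual characters, required to be invariant under the outer automorphism in the even orthogonal case. Twisted transfer to $\mathrm{GL}_N$ is injective on this space.

For each parameter $\psi$ of $H$, the space contains an element $\Theta(\psi)$ whose transfer is the twisted character of $\tilde\pi(\psi)$. If $\psi$ is trivial on $\mathrm{SL}_2$, then $\Theta(\psi)$ is a nonzero combination of irreducible characters with nonnegative coefficients.

**(F) Packets.** Take (1) to be an orthogonal direct sum. Realize $\psi_+$ on the same space: multiply $\psi(z)$, for $z\in\mathbb C^\times$, by $(z/\bar z)^{\pm T_i}$ on the two eigenspaces in the $i$-th summand. Leave the images of $j\in W_{\mathbb R}$ and of $\mathrm{SL}_2$ unchanged.

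Let $\Sigma\subset\widehat G$ consist of the elements acting by $\pm1$ on each summand. It contains $s_\psi=\psi(1,-1)=s_{\psi_+}$, and it maps onto both component groups. Isomorphic summands of $\psi_+$ come from isomorphic summands of $\psi$, which gives the surjection $A(\psi_+)\to A(\psi)$.

An element $s\in\Sigma$ defines the same endoscopic datum for $\psi$ and $\psi_+$, with group $H=H'\times H''$. The two eigenspaces of $s$ give parameters $\psi',\psi''$ of $H',H''$. (For symplectic $G$, the odd-dimensional one is twisted by its determinant. This changes only the $e_i$.) The packet is characterized by

$$\pi^A(\psi)(s_\psi s)=\mathrm{Tran}_H^G\big(\Theta(\psi')\boxtimes\Theta(\psi'')\big). \tag{2}$$

For quasi-split $G$ this is [Ar, Theorem 2.2.1]. For other $G$ it is the definition used in [MR1]. We absorb the Kottwitz sign into $\mathrm{Tran}$.

A factor $\mathrm{SO}(1,1)$ is never needed. It would come from an eigenspace $\mathrm{sgn}^e\oplus\mathrm{sgn}^e$, and changing the sign of $s$ there does not change its image in $A(\psi_+)$. For $G=\mathrm{SO}(1,1)$ itself, $v=0$ and the theorem is trivial.

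## 3. Translation on GL(N)

This section uses no parity condition.

For $\gamma\in\mathbb Z^n$ put $\hat\gamma=(\gamma_1,\dots,\gamma_n,-\gamma_n,\dots,-\gamma_1)$, with a middle $0$ if $N$ is odd. For $\mu_1\ge\dots\ge\mu_n\ge0$, let $V_\mu$ be the algebraic representation of $\mathrm{GL}_N$ with highest weight $\hat\mu$.

Let $C=-C\subset\mathbb R^N$ be the convex hull of the permutations of $\hat\lambda$. These permutations are exactly the points of maximal length in $C$.

Divide the summands of (1) into two groups $\psi',\psi''$, either of which may be empty. Let $N',N''$ be their dimensions and $\lambda',\lambda''$ their shifts.

**Proposition 1.** *Let $V$ be an irreducible algebraic representation of $\mathrm{GL}_{N'}\times\mathrm{GL}_{N''}$ whose weights lie in $C$. Then*

$$\mathrm{pr}\Big(\big(\pi(\psi'_+)\boxtimes\pi(\psi''_+)\big)\otimes V\Big)\cong\begin{cases}\pi(\psi')\boxtimes\pi(\psi'')&\text{if }V\cong V_{\lambda'}\boxtimes V_{\lambda''},\\ 0&\text{otherwise.}\end{cases}$$

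*Proof.* We use the tensor identity twice: for finite-dimensional $E$, the module $\mathrm{Ind}_L(X)\otimes E$ has a filtration with quotients $\mathrm{Ind}_L(X\otimes E')$, where $E'$ runs over the irreducible constituents of $E|_L$.

Let $L\subset M$ be obtained by replacing each $\mathrm{GL}_{2a_i}$, $i\le v$, by $\mathrm{GL}_{a_i}\times\mathrm{GL}_{a_i}$. Let $\delta$ be the half-sum of its positive roots. Define $x,\Lambda\in\mathbb R^N$ to be zero on the blocks $i>v$, and on the block $i\le v$ to be

$$x=(t_i^{a_i},(-t_i)^{a_i}),\qquad \Lambda=(T_i^{a_i},(-T_i)^{a_i}).$$

The infinitesimal character of $\psi$ is $\nu=x+\delta$. Since the $t_i$ and the $T_i$ both decrease, the coordinates of $x$ and $\Lambda$ are similarly ordered. The rearrangement inequality gives

$$\langle x,\Lambda+\mu\rangle\ge0\qquad(\mu\in C). \tag{3}$$

Let $U_+$ be the analogue of $U$ for $\psi_+$. Let $E_0$ be the representation of $M$ with highest weight $\Lambda$; its lowest weight is $-\Lambda$. We claim that, for an irreducible algebraic representation $E$ of $M$ with weights in $C$,

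$$\mathrm{pr}(U_+\otimes E)\cong U\ \text{ if }E\cong E_0,\qquad \mathrm{pr}(U_+\otimes E)=0\ \text{ otherwise}. \tag{4}$$

This suffices. Indeed, $\Lambda$ has maximal length in $C$, so it can be a weight of $V$ only as an extremal weight. Thus $E_0$ occurs in $V|_M$ once if $V\cong V_{\lambda'}\boxtimes V_{\lambda''}$, and otherwise not at all. The proposition then follows from (A) and the tensor identity.

*The norm inequality.* By (B), $U_+$ embeds in $I_+=\mathrm{Ind}_L^M\xi_+$, where $\xi_+$ is a character with differential $x+\Lambda$. Likewise $U\subset I=\mathrm{Ind}_L^M\xi$.

Let $\mu$ be the highest weight of a constituent $E'$ of $E|_L$, and put $\beta=\Lambda+\mu$. The infinitesimal character of $\mathrm{Ind}_L^M(\xi_+\otimes E')$ is $\nu+\beta$. Since $\langle\delta,\Lambda\rangle=0$,

$$|\nu+\beta|^2-|\nu|^2=|\beta|^2+2\langle x,\beta\rangle+2\langle\delta,\mu\rangle\ \ge\ |\beta|^2. \tag{5}$$

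Here we used (3) and the dominance of $\mu$ for $L$. So only $\mu=-\Lambda$ survives $\mathrm{pr}$. This weight occurs only for $E\cong E_0$, and then once. This proves the vanishing in (4), and shows that

$$\mathrm{pr}(U_+\otimes E_0)\subset\mathrm{pr}(I_+\otimes E_0)\cong\mathrm{Ind}_L^M(\xi_+z^{-\Lambda})=I\otimes\zeta.$$

The character $\zeta$ is $(\mathrm{sgn}\circ\det)^{T_i}$ on the block $i\le v$ and trivial on the other blocks.

*The submodule is nonzero.* Let $\ell$ be the projection of $E_0$ on its lowest weight line. The formula $h\otimes w\mapsto\big(g\mapsto h(g)\,\ell(gw)\big)$ defines a module map $U_+\otimes E_0\to I\otimes\zeta$. It is nonzero: choose $g$ with $h(g)\ne0$, and then $w$ with $\ell(gw)\neq0$. Its target has infinitesimal character $\nu$, so $\mathrm{pr}(U_+\otimes E_0)\ne0$.

*The submodule is $U$.* By (B), all coordinates of the highest weights of $\mathrm{SO}(2a_i)$ in $U_+$ have absolute value at least $2t_i+2T_i+1$. The weights of $\mathrm{SO}(2a_i)$ in $E_0$ have coordinates of absolute value at most $2T_i$.

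Every highest weight in a tensor product is a highest weight of the first factor plus a weight of the second. So all coordinates of the highest weights in $U_+\otimes E_0$ have absolute value at least $2t_i+1$. By (B) again, $\mathrm{pr}(U_+\otimes E_0)$ lies in $U\otimes\zeta$. This module is irreducible and isomorphic to $U$, which proves (4). ∎

## 4. The theorem up to sign

Let $\theta$ act on $V_\mu$ by fixing the highest weight vector. By Proposition 1 with $N''=0$, there is a sign $c(\psi)$, possibly depending on the $T_i$, such that

$$\mathrm{pr}\big(\tilde\pi(\psi_+)\otimes V_\lambda\big)\cong\tilde\pi(\psi)^{c(\psi)}. \tag{6}$$

The superscript means that the action of $\theta$ is multiplied by $c(\psi)$.

Keep the notation of §3, still with no parity condition. Suppose that $\psi',\psi'_+$ are parameters for a group $H'$ as in (E), and $\psi'',\psi''_+$ for such a group $H''$. Suppose their ranks satisfy $n'+n''=n$. We allow either group to be trivial.

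**Proposition 2.** *For every $\lambda$-extremal $f$,*

$$\mathrm{pr}\Big(f\cdot\big(\Theta(\psi'_+)\boxtimes\Theta(\psi''_+)\big)\Big)=c(\psi')\,c(\psi'')\;\Theta(\psi')\boxtimes\Theta(\psi'').$$

*Proof. Transfer commutes with multiplication.* Transfer is dual to the matching $\varphi\mapsto\varphi^H$ of test functions. By definition, the stable orbital integral of $\varphi^H$ at $h$ is $\sum_g\Delta(h,g)O_g(\varphi)$.

Let $b$ and $b^H$ be smooth, stably invariant functions with $b(g)=b^H(h)$ whenever $\Delta(h,g)\neq0$. Then $b\varphi$ matches $b^H\varphi^H$. Hence, for ordinary or twisted transfer,

$$\mathrm{Tran}(b^H\,\Theta)=b\,\mathrm{Tran}(\Theta). \tag{7}$$

*Twisted finite-dimensional characters.* For a diagonal matrix $y\in\mathrm{GL}_N(\mathbb C)$, the norm correspondence matches the class of $y\theta$ with that of $\mathcal Ny=(y_k/y_{N+1-k})_{k\le n}$. Only the $\theta$-fixed weights, namely the $\hat\gamma$, contribute to the trace of $y\theta$ on $V_\mu$. This trace is therefore $\chi_\mu(\mathcal Ny)$, where

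$$\chi_\mu=\sum_{\gamma\in\mathbb Z^n}\mathrm{tr}\big(\theta\mid V_\mu[\hat\gamma]\big)\,z^\gamma .$$

The polynomial $\chi_\mu$ is $W_n$-invariant, because $W_n$ has $\theta$-fixed representatives in $\mathrm{GL}_N(\mathbb C)$. It is the orbit sum of $z^\mu$ plus terms $z^\gamma$ with $|\gamma|<|\mu|$ and $\hat\gamma$ a weight of $V_\mu$. By (7), multiplication by $\chi_\mu$ transfers to tensoring with $V_\mu$.

*Expansion of $f$.* The polynomial $f$ is invariant under $W_{n'}\times W_{n''}$. Subtracting terms in order of decreasing length, we can write

$$f=\sum m_{\mu',\mu''}\,\chi_{\mu'}\chi_{\mu''}\qquad\text{with all }(\hat\mu',\hat\mu'')\in C .$$

Since $(\hat\lambda',\hat\lambda'')$ has maximal length in $C$, we have $m_{\lambda',\lambda''}=f_\lambda=1$.

By (D) and (E), the left side of the proposition transfers to the twisted character of

$$\sum m_{\mu',\mu''}\ \mathrm{pr}\Big(\big(\tilde\pi(\psi'_+)\otimes V_{\mu'}\big)\boxtimes\big(\tilde\pi(\psi''_+)\otimes V_{\mu''}\big)\Big).$$

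By Proposition 1, only the term $(\lambda',\lambda'')$ is nonzero, and it is irreducible. By (6) it contains, hence equals, $\tilde\pi(\psi')^{c(\psi')}\boxtimes\tilde\pi(\psi'')^{c(\psi'')}$. So both sides have the same twisted transfer. Transfer from $H'\times H''$ is a tensor product of two injective maps, so the two sides are equal. ∎

## 5. The sign

Let $\psi,\psi_+$ be parameters for a group as in (E). Let $\phi,\phi_+$ be their restrictions to $W_{\mathbb R}$. These are tempered parameters for the same group. They have the form (1) with all $a_i=1$, and their shift is the same $\lambda$.

**Lemma 3.** *As a representation of $K^+=K\rtimes\langle\theta\rangle$, the module $\tilde\pi(\psi)$ embeds in $\tilde\pi(\phi)$. Likewise $\tilde\pi(\psi_+)$ embeds in $\tilde\pi(\phi_+)$.*

*Proof.* In the notation of (C), $\tilde\pi(\psi)$ is a quotient of $\mathrm{Ind}_Q(\tau\otimes\eta)$. As a $K^+$-module, this induced module is semisimple and independent of $\eta$. For $\eta=1$ it is $\pi(\phi)$.

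The Whittaker functional of $\mathrm{Ind}_Q\tau$ is the Jacquet integral of that of $\tau$ (see [Ar, §2.5]). The unipotent group, its measure, its character and the Tits representative in this integral are all $\theta$-invariant. So the induced action of $\theta$ fixes the functional, and is the action defining $\tilde\pi(\phi)$. ∎

**Lemma 4.** *Some $K$-type of $\pi(\psi)$ occurs at most once in $\pi(\phi_+)\otimes V_\lambda$.*

*Proof.* Put

$$d=\sum_{i\le v}a_i,\qquad m=N-2d,\qquad e=\sum_{i>v}e_ia_i,\qquad \kappa=\big((2t_1+1)^{a_1},\dots,(2t_v+1)^{a_v}\big).$$

Regard $\lambda$ as an element of $\mathbb Z^d$, and let $B=\mathrm{SO}(2)^d\times\mathrm O(1)^m\subset K$. Let $\omega$ be the character of $\mathrm O(1)^m$ given by the $e_i$; it is nontrivial on exactly $e$ factors. The $\mathrm O(2)$-types of the discrete series $U(t,1)$ are induced from the weights $2t+1,2t+3,\dots$ of $\mathrm{SO}(2)$. Therefore

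$$\pi(\phi_+)|_K=\bigoplus_{j\in\mathbb Z_{\ge0}^d}\mathrm{Ind}_B^K\big(z^{\kappa+2\lambda+2j}\boxtimes\omega\big). \tag{8}$$

With $\kappa_{d+1}=1$, consider the $K$-module

$$Y=\textstyle\bigwedge^{d+e}\mathbb C^N\otimes\displaystyle\bigotimes_{k=1}^d\Big(\textstyle\bigwedge^k\mathbb C^N\Big)^{\otimes(\kappa_k-\kappa_{k+1})}.$$

Order the weights of $\mathrm{SO}(2)^d$ lexicographically. The top weight of $Y$ is $\kappa$. Its weight space is $\bigwedge^e\mathbb C^m$ as an $\mathrm O(m)$-module, and contains $\omega$ exactly once. The top weight of $V_\lambda^*\cong V_\lambda$ is $2\lambda$, and its weight space is a line fixed by $\mathrm O(m)$.

By Frobenius reciprocity, only $j=0$ in (8) contributes to $\mathrm{Hom}_K(Y\otimes V_\lambda^*,\pi(\phi_+))$, and

$$\dim\mathrm{Hom}_K\big(Y,\pi(\phi_+)\otimes V_\lambda\big)=1.$$

It remains to show that $Y$ shares a $K$-type with $\pi(\psi)$. Take the vector of $Y$ of $B$-type $z^\kappa\boxtimes\omega$. For $i\le v$, it is a highest weight vector of $\mathrm{SO}(2a_i)$ of weight $(2t_i+1,\dots,2t_i+1)$. Only one $\mathrm O(2a_i)$-type has this highest weight, and it occurs in $U(t_i,a_i)$ by (B). For $i>v$, the group $\mathrm O(a_i)$ acts on the vector by $\det^{e_i}$. Hence $\mathrm{Hom}_K(Y,\pi(\psi))=\mathrm{Hom}_{K\cap M}(Y,U)\neq0$. ∎

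**Proposition 5.** $c(\psi)=1$.

*Proof.* Apply Proposition 2 to $\phi$, with $N''=0$ and $f$ the character of $F$. By (E), the left side is a nonnegative combination of irreducible characters. The right side is $c(\phi)\Theta(\phi)$. So $c(\phi)=1$.

Now (6) and Lemma 3 give $K^+$-embeddings

$$\tilde\pi(\psi)\hookrightarrow\tilde\pi(\phi)\hookrightarrow\tilde\pi(\phi_+)\otimes V_\lambda,$$

$$\tilde\pi(\psi)^{c(\psi)}\hookrightarrow\tilde\pi(\psi_+)\otimes V_\lambda\hookrightarrow\tilde\pi(\phi_+)\otimes V_\lambda .$$

The $K$-type of Lemma 4 thus occurs exactly once in the common target. The element $J^{-1}\theta$ centralizes $K$, so it acts on that copy by a scalar $\alpha\ne0$. On this $K$-type in $\tilde\pi(\psi)$, it acts by $\alpha$ according to the first line, and by $c(\psi)\alpha$ according to the second. Hence $c(\psi)=1$. ∎

**Proof of the Theorem.** Let $s\in\Sigma$, with endoscopic group $H$. The class functions defined by $f$ on $G$ and on $H$ agree at corresponding elements. By (2), (7), (D) and Propositions 2 and 5,

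$$\begin{aligned}\mathrm{pr}\big(f\cdot\pi^A(\psi_+)(s_\psi s)\big)&=\mathrm{Tran}_H^G\ \mathrm{pr}\Big(f\cdot\big(\Theta(\psi'_+)\boxtimes\Theta(\psi''_+)\big)\Big)\\&=\mathrm{Tran}_H^G\big(\Theta(\psi')\boxtimes\Theta(\psi'')\big)=\pi^A(\psi)(s_\psi s).\end{aligned}$$

The elements $s_\psi s$ cover $A(\psi_+)$, so the identity follows. Comparing the coefficients of each character $\varepsilon$ gives the last assertion. ∎

## 6. Complements

Let $F_1$ be the irreducible representation of $G$ of lowest weight $-\lambda$.

### 6.1. Even orthogonal groups

We have $F=F_1$ unless $G$ is even orthogonal and $\lambda_n\ne0$. In that case $v=r$ and $F=F_1\oplus F_2$. We check that for large $T_v$ our functor is still the usual translation by $F_1$.

Let $\nu_0\in\mathbb Z^n$ be the concatenation of the strings $t_i+\frac{a_i-1}2,\dots,t_i-\frac{a_i-1}2$. Each member of the packet of $\psi_+$ has a representative $X$ with infinitesimal character $\nu_0+\lambda$. By Kostant's theorem [Ko], the infinitesimal characters of $X\otimes F_k$ have the form $\nu_0+\lambda+\gamma$, with $\gamma$ a weight of $F_k$.

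The coordinate sum of $\lambda+\gamma$ is at least $0$ for $F_1$, and at least $2T_v$ for $F_2$. So $F_2$ contributes nothing to $\mathrm{pr}$ when $T_v$ is large.

If $\nu_0$ has a zero coordinate, then $W_n\nu_0$ is a single infinitesimal character. Otherwise all its coordinates are positive. Every representative of the outer conjugate then has smaller coordinate sum, so the outer conjugate does not occur. In both cases, $\mathrm{pr}(X\otimes F)$ is the component of $X\otimes F_1$ with infinitesimal character $\nu_0$.

### 6.2. Weak unipotence ([MR1, §4.4])

Suppose $v=0$. Then $x=\Lambda=0$, so (5) holds for every $L$-dominant weight $\mu$, whether or not it lies in $C$. Hence, for every algebraic $V$, the module $(\pi(\psi')\boxtimes\pi(\psi''))\otimes V$ has no infinitesimal character shorter than $\nu$.

Expand any $W_n$-invariant $f$ in the $\chi_{\mu'}\chi_{\mu''}$ and transfer as above. It follows that $f\cdot\pi^A(\psi)(1)$ has no infinitesimal character shorter than $\nu$.

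The coefficients of $\pi^A(\psi)$ are nonnegative, by [Ar] for quasi-split $G$ and by [MR3] for the other forms. So no cancellation occurs when $f$ is a true character. Every algebraic representation of $G$ is a summand of one with $W_n$-invariant character. Thus tensoring a member of the packet with such a representation never shortens its infinitesimal character: the members are weakly unipotent.

### 6.3. Cohomologically induced modules ([MR1, §4.5])

This is Vogan's argument, as used in [MR1]. Let $\mathfrak q$ be a parabolic subalgebra stable under a Cartan involution, with Levi subgroup $\prod_{i\le v}\mathrm U(p_i,q_i)\times G_0$ and $p_i+q_i=a_i$. Normalize cohomological induction $\mathcal R^j_{\mathfrak q}$ to preserve infinitesimal characters.

Let $Z=\xi\boxtimes\sigma$, where $\xi$ is a character with differential $(t_1^{a_1},\dots,t_v^{a_v})$ in this normalization. Let $\sigma$ be weakly unipotent, with the infinitesimal character of the unipotent part of $\psi$. Put $Z_+=Z\otimes z^\lambda$. Then

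$$\mathrm{pr}\big(\mathcal R^j_{\mathfrak q}(Z_+)\otimes F_1\big)\cong\mathcal R^j_{\mathfrak q}(Z).$$

Indeed, the derived Zuckerman functors commute with $\mathrm{pr}$ and with $\otimes F_1$ [KV]. Before they are applied, the tensor identity gives a filtration with quotients produced from $Z_+\otimes(E_1\boxtimes E_2)$. Here $E_1\boxtimes E_2$ runs over the Levi constituents of $F_1$.

Apply the computation (5) on the unitary factors, and weak unipotence on $G_0$. A quotient can survive $\mathrm{pr}$ only if $E_1=z^{-\lambda}$. Since the weights of $F_1$ have length at most $|\lambda|$, the constituent is then the extremal weight line. This proves the isomorphism.

Consequently, by the Theorem, any expression of $\pi^A(\psi_+)$ in terms of modules $\mathcal R^j_{\mathfrak q}(Z_+)$, such as the one in [MR2], gives an expression of $\pi^A(\psi)$ in terms of the $\mathcal R^j_{\mathfrak q}(Z)$ with the same coefficients.
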